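\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}

\begin{document}
\title{An Elementary Approach to the Last-Success Problem with Random Observation Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A random number $N$ of independent Bernoulli trials are revealed at uniformly distributed times, and an observer wishes to stop on the last success. Let the success probabilities be $p_k=\theta/(\theta+k-1)$, and let $N$ be negative binomial with shape $\nu$. Gnedin and Derbazi proved, by analysing the Gaussian hypergeometric function, that the roots which define the myopic strategy form a monotone sequence. Its direction, and with it the optimality of the strategy, is decided by the sign of $\nu-\theta$. We derive their theorem from a linear identity for finitely many trials, without hypergeometric functions. The same argument gives a condition of log-concavity type for optimality under other priors.
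\end{abstract}

\section{Introduction}

In the last-success problem an observer watches independent Bernoulli trials one by one and may stop once, without recall. The observer wins if the chosen trial is a success and no success comes after it. We are concerned with the version where the number of trials $N$ has a known prior distribution $\pi_n=\prob(N=n)$. Given $N=n$, the trials take place at the ordered values $T_1<\cdots<T_n$ of $n$ independent uniform points of $[0,1]$. The success indicators $X_1,X_2,\dots$ are independent of $N$ and of the epochs, and
\begin{equation}\label{profile}
p_k:=\prob(X_k=1)=\frac{\theta}{\theta+k-1},\qquad k\geq1,
\end{equation}
where $\theta>0$. For $\theta=1$ this is the best-choice problem.

The myopic strategy $\tau^*$ accepts a success whenever doing so is no worse than waiting for the next one. For the $k^{\rm th}$ trial this happens from some cutoff time $a_k$ on, and $\tau^*$ is optimal if $a_1\geq a_2\geq\cdots$. The difficulty is to compare consecutive cutoffs, which are only defined implicitly. This has been done for one family of priors at a time:
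\begin{itemize}
\item[--] For $\theta=1$, the Poisson prior was treated by Cowan and Zabczyk \cite{CZ}, the geometric by Bruss \cite{Bruss}, the negative binomial with integer shape by Kurushima and Ano \cite{KA}, and the uniform by Tamaki and Wang \cite{TW}.
\item[--] Gnedin and Derbazi \cite[Theorem 5]{GD} settled the negative binomial case for all $\theta>0$ and all shapes $\nu>0$, and discovered the transition at $\nu=\theta$. They apply Euler's transformation to a hypergeometric generating function, differentiate a quotient of two such functions in a parameter, and find the sign of the derivative from a contiguous relation, Euler's integral and the symmetrisation of a double integral.
\item[--] Derbazi \cite{D1} treated the Poisson prior for all $\theta$ by means of Kummer's function. Motivated by the last two problems, he developed in \cite{D2} a general method for finding the signs of such parameter derivatives, based on stochastic ordering and covariances.
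\end{itemize}

We will give a short and self-contained proof of the theorem of Gnedin and Derbazi. The idea is that the blocks of trials $k+1,\dots,k+j$ and $k+2,\dots,k+j+1$ differ in just one trial. This gives a linear identity, and averaging it over $j$ reduces the comparison of $a_k$ and $a_{k+1}$ to asking whether
$$\frac{\theta+n}{\nu+n}$$
increases or decreases with $n$. We also prove that the critical roots exist, and specify the values of the scale parameter for which $\tau^*$ fails when $\nu<\theta$. The last section extends the argument to a class of priors containing all the cases of optimality listed above.

The model and much of the notation are taken from \cite{GD}. Our one inequality, Lemma \ref{sign} in the Appendix, is the classical device behind Descartes' rule for a single change of sign and the variation diminishing property \cite{Karlin}. In \cite{GD} Descartes' rule is used for the uniqueness of the cutoffs. Here the same device also gives their order.

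\section{A fixed number of trials}

For $k\geq1$ and $j\geq0$, let $s_0(k+1,k+j)$ and $s_1(k+1,k+j)$ be the probabilities of no success and of exactly one success among the $j$ trials $k+1,\dots,k+j$. Trial $i+1$ has odds $\theta/i$, so the difference $s_0-s_1$ equals
\begin{equation}\label{d}
d_k(j):=\left(1-\sum_{i=k}^{k+j-1}\frac{\theta}{i}\right)\prod_{i=k}^{k+j-1}\left(1+\frac{\theta}{i}\right)^{-1}.
\end{equation}
Say that a sequence $c_0,c_1,\dots$ has \emph{pattern} $(+,-)$ if, for some $m\geq1$, we have $c_j>0$ for $j<m$ and $c_j\leq0$ for $j\geq m$. By (\ref{d}), the sequence $d_k(0),d_k(1),\dots$ has this pattern.

\begin{lemma}\label{fixed}
For $k\geq1$ and $j\geq0$, with the convention $d_{k+1}(-1)=0$,
\begin{equation}\label{shift}
(\theta+k)\,d_k(j)+j\,d_{k+1}(j-1)=(\theta+k+j)\,d_{k+1}(j).
\end{equation}
Moreover,
\begin{equation}\label{zero}
\sum_{j=0}^\infty p_{k+j+1}\,d_k(j)=0.
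\end{equation}
\end{lemma}

\begin{proof}
Identity (\ref{shift}) is trivial for $j=0$. For $j\geq1$, adjoin to the $j-1$ trials $k+2,\dots,k+j$ an independent trial with success probability $p$. The probability of no success minus that of exactly one success is then an affine function $A+Bp$. Its values at $p=p_{k+1}$, $0$, $p_{k+j+1}$ are $d_k(j)$, $d_{k+1}(j-1)$, $d_{k+1}(j)$, respectively. By (\ref{profile}), both sides of (\ref{shift}) equal $(\theta+k+j)A+\theta B$.

Since $\sum p_i=\infty$, the sequence $X_{k+1},X_{k+2},\dots$ almost surely contains infinitely many successes. Trial $k+j+1$ is the first of them with probability $p_{k+j+1}s_0(k+1,k+j)$, and the second with probability $p_{k+j+1}s_1(k+1,k+j)$. Each expression sums to $1$ over $j$, which gives (\ref{zero}).
\end{proof}

\section{The myopic strategy for a general prior}

Write $(t,k)^\circ$ for the state in which the $k^{\rm th}$ trial has just occurred at time $t$ and is a success. Given $N=k+j$, the density of $(T_1,\dots,T_k)$ at a point with last coordinate $t$ is $(k+j)!\,(1-t)^j/j!$. Hence, given all observations up to $T_k=t$, the posterior probability of $N=k+j$ is proportional to
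\begin{equation}\label{posterior}
(k+j)!\,\pi_{k+j}\,\frac{(1-t)^j}{j!},\qquad j\geq0.
\end{equation}
Stopping in state $(t,k)^\circ$ wins if no success follows, while waiting for the next success wins if exactly one follows. The advantage of the first option is therefore
$$\Delta(t,k):=\me[\,d_k(N-k)\mid T_k=t\,].$$
The myopic strategy $\tau^*$ stops at the first success with $\Delta(T_k,k)\geq0$. For the priors considered below, this inequality will be shown to have the form $T_k\geq a_k$.

A strategy is a stopping time $\tau$ of the observed process which equals either a success epoch or $1$, the latter meaning no stop. We call $\tau^*$ \emph{optimal} if it maximises the winning probability at time $0$, and also when restarted from any state $(t,k)^\circ$. The next lemma is a version of the standard monotone case argument \cite{CRS}.

\begin{lemma}\label{monotone}
For every strategy $\tau$,
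\begin{equation}\label{win}
\prob(\tau\text{ wins})=\me\sum_{k\leq N:\;T_k\geq\tau}X_k\,\Delta(T_k,k),
\end{equation}
and the same holds conditionally for strategies started from a given state. In particular, $\tau^*$ is optimal if $a_1\geq a_2\geq\cdots$.
\end{lemma}

\begin{proof}
Give score $1$ to the last success, $-1$ to the last but one, and $0$ to the others. The total score of the successes from time $\tau$ on is $1$ if $\tau$ wins, and $0$ otherwise. Whether trial $k$ is one of these successes is known at time $T_k$, and if it is, its conditional expected score is $\Delta(T_k,k)$. Summing over $k$ gives (\ref{win}). The interchange of sum and expectation is valid because the absolute scores add up to at most $2$.

If the cutoffs are nonincreasing, then $T_k\geq a_k$ implies $T_l\geq a_l$ for $k<l\leq N$. So for $\tau=\tau^*$ the sum in (\ref{win}) collects all the positive terms available and no negative ones.
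\end{proof}

\section{The roots under the negative binomial prior}

Now let $N$ have the distribution ${\rm NB}(\nu,q)$, that is
$$\pi_n=\frac{\Gamma(\nu+n)}{\Gamma(\nu)\,n!}\,(1-q)^\nu q^n,\qquad n\geq0,$$
where $\nu>0$ and $0<q<1$. Put $x=q(1-t)$. By (\ref{posterior}), the number of trials following state $(t,k)^\circ$ is ${\rm NB}(\nu+k,x)$. Let $W_0(x,k)$ and $W_1(x,k)$ be the probabilities that these trials contain no success and exactly one success. Then
\begin{equation}\label{Delta}
\Delta(t,k)=W_0(x,k)-W_1(x,k)=\frac{(1-x)^{\nu+k}}{\Gamma(\nu+k)}\,H_k(x),
\end{equation}
where
\begin{equation}\label{H}
H_k(x):=\sum_{j=0}^\infty h_k(j)\,x^j,\qquad h_k(j):=\frac{\Gamma(\nu+k+j)}{j!}\,d_k(j).
\end{equation}
As $|d_k(j)|\leq1$, the series converges absolutely for $0\leq x<1$. Its coefficients have pattern $(+,-)$.

We shall use Lemma \ref{sign} three times. It says that if a series with pattern $(+,-)$ has sum zero, then increasing multipliers make the sum negative and decreasing multipliers make it positive.

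\begin{lemma}\label{root}
For each $k\geq1$ there is $\alpha_k\in(0,1)$ such that
$$\sgn H_k(x)=\sgn(\alpha_k-x),\qquad 0\leq x<1.$$
\end{lemma}

\begin{proof}
Multiply the terms of (\ref{zero}) by $\Gamma(\nu+k+j)/(j!\,p_{k+j+1})$, which is strictly increasing in $j$ because $\nu+k\geq1$. Lemma \ref{sign} gives $-\infty\leq\sum_j h_k(j)<0$. Only finitely many $h_k(j)$ are positive, so by monotone convergence $H_k(x)<0$ for $x$ close to $1$. Since $H_k(0)>0$, there is a root $\alpha_k\in(0,1)$. To find the sign at any other $x\in(0,1)$, apply Lemma \ref{sign} to the series $H_k(\alpha_k)=0$ with multipliers $(x/\alpha_k)^j$.
\end{proof}

Thus $\alpha_k$ is the unique solution of $W_0(x,k)=W_1(x,k)$ in $(0,1)$, and the cutoffs of $\tau^*$ are
\begin{equation}\label{cutoff}
a_k=(1-\alpha_k/q)_+.
\end{equation}
Set $\alpha^*:=1-e^{-1/\theta}$.

\begin{thm}[Gnedin and Derbazi]\label{main}
The sequence $(\alpha_k)$ increases strictly to $\alpha^*$ if $\nu>\theta$, decreases strictly to $\alpha^*$ if $\nu<\theta$, and is identically $\alpha^*$ if $\nu=\theta$. Consequently:
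\begin{itemize}
\item[\rm(i)] if $\nu\geq\theta$, then $\tau^*$ is optimal for every $q$;
\item[\rm(ii)] if $\nu<\theta$, then $\tau^*$ is not optimal for any $q>\alpha^*$, and for $q\geq\alpha_1$ it does not even maximise the winning probability at time $0$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Monotonicity.} Multiply (\ref{shift}) by $\Gamma(\nu+k+j)\,x^j/j!$ and sum over $j\geq0$ to obtain
\begin{equation}\label{key}
(\theta+k)H_k(x)+xH_{k+1}(x)=\sum_{j=0}^\infty\frac{\theta+k+j}{\nu+k+j}\;h_{k+1}(j)\,x^j.
\end{equation}
Take $x=\alpha_{k+1}$, so that $H_{k+1}(x)=\sum_j h_{k+1}(j)x^j=0$. The fraction in (\ref{key}) is strictly increasing, constant or strictly decreasing in $j$ according as $\nu>\theta$, $\nu=\theta$ or $\nu<\theta$. By Lemmas \ref{root} and \ref{sign},
$$\sgn(\alpha_k-\alpha_{k+1})=\sgn H_k(\alpha_{k+1})=\sgn(\theta-\nu).$$

\emph{The limit.} Fix $x\in(0,1)$ and let $J_k$ be ${\rm NB}(\nu+k,x)$. Its mean is $(\nu+k)x/(1-x)$ and its variance is $O(k)$, so $1+J_k/k\to1/(1-x)$ in probability. In (\ref{d}), the sum and minus the logarithm of the product both equal $\theta\log(1+j/k)+O(1/k)$, uniformly in $j$. By bounded convergence,
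$$W_0(x,k)-W_1(x,k)=\me\,d_k(J_k)\longrightarrow\bigl(1+\theta\log(1-x)\bigr)(1-x)^\theta.$$
The limit has the sign of $\alpha^*-x$. Hence for all large $k$ we have $\alpha_k>x$ if $x<\alpha^*$, and $\alpha_k<x$ if $x>\alpha^*$. That is, $\alpha_k\to\alpha^*$.

\emph{Optimality.} Part (i) follows from (\ref{cutoff}) and Lemma \ref{monotone}. In (ii), since $q>\alpha^*$, we can choose $k$ with $\alpha_k\leq q$. Then $\Delta(a_k,k)=0$ and $a_k<a_{k+1}$. In a state $(t,k)^\circ$ with $a_k<t<a_{k+1}$ the myopic strategy stops. Suppose instead that we pass over this trial, pass over the next trial too if it comes before $a_{k+1}$, and accept the first success thereafter. By (\ref{win}) we gain
\begin{equation}\label{gain}
-\Delta(t,k)-p_{k+1}\int_t^{a_{k+1}}\Delta(s,k+1)\,\prob(T_{k+1}\in{\rm d}s\mid T_k=t).
\end{equation}
The conditional probability of no trial in $(t,s]$ is $\bigl(\frac{1-q+qt}{1-q+qs}\bigr)^{\nu+k}$, so the density in the integral is positive and jointly continuous. Also, $\Delta(s,k+1)<0$ for $s<a_{k+1}$. Thus (\ref{gain}) has a positive limit as $t\downarrow a_k$, and stopping is strictly suboptimal for $t$ in some interval $(a_k,a_k+\varepsilon)$. If $q\geq\alpha_1$ we may take $k=1$. The first trial is a success and falls in this interval with positive probability, so the modification raises the winning probability at time $0$.
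\end{proof}

\paragraph{The range of $q$.}
The negative assertion in \cite[Theorem 5]{GD} does not mention $q$. It has to be read, as in Section 4 of that paper, as the failure of $\tau^*$ to be optimal for all $q$ simultaneously. Indeed, if $\nu<\theta$ and $q\leq\alpha^*$, then all cutoffs vanish and $\tau^*$ is optimal by Lemma \ref{monotone}. So the range $q>\alpha^*$ in (ii) is exact.

For $q$ just above $\alpha^*$ the failure cannot be seen from time $0$, when $\tau^*$ simply accepts the first trial. By (\ref{win}), passing over that trial forfeits $\Delta(T_1,1)$, which stays bounded away from zero as $q\downarrow\alpha^*$ because $\alpha^*<\alpha_1$. It saves at most the expected number of further trials before time $1-\alpha^*/q$, which tends to zero uniformly in $T_1$.

\paragraph{The case $\nu=0$.}
Under the logarithmic series prior $\pi_n\propto q^n/n$, $n\geq1$, the posterior (\ref{posterior}) is ${\rm NB}(k,x)$. Since $\nu+k\geq1$ still holds, Lemma \ref{root} and Theorem \ref{main} remain valid for $\nu=0$ with the same proofs.

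\paragraph{Relation to the hypergeometric proof.}
In the language of special functions, (\ref{key}) comes from a contiguous relation, and a relation of that kind is also one step in \cite{GD}. The saving comes from evaluating it at a root, where the signs of the coefficients decide the matter. The argument in \cite{GD} orders the ratios $W_0/W_1$ at every $x\in(0,1)$, and this can be recovered too. For any $\gamma>0$ the differences $s_0-\gamma s_1$ have pattern $(+,-)$ and satisfy (\ref{shift}), hence (\ref{key}). The choice $\gamma=W_0(x,k+1)/W_1(x,k+1)$ makes the given $x$ a root, and yields
$$\sgn\left(\frac{W_0(x,k)}{W_1(x,k)}-\frac{W_0(x,k+1)}{W_1(x,k+1)}\right)=\sgn(\theta-\nu).$$

\section{Log-concave priors}

Identity (\ref{shift}) does not involve the prior, so the comparison of cutoffs extends to other distributions of $N$. This section is not needed for Theorem \ref{main}.

\begin{assertion}
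Let $1\leq M\leq\infty$, and suppose that for $n\geq1$ we have $\pi_n>0$ exactly when $n\leq M$. If
$$r_n:=\frac{(\theta+n)\,\pi_n}{(n+1)\,\pi_{n+1}},\qquad 1\leq n<M,$$
is nondecreasing, then $\tau^*$ is optimal.
\end{assertion}

\begin{proof}
Put $x=1-t$ and replace $\Gamma(\nu+k+j)$ in (\ref{H}) by $(k+j)!\,\pi_{k+j}$. By (\ref{posterior}), $H_k(x)$ has the sign of $\Delta(t,k)$ for $k\leq M$. Since $H_k(0)>0$, either $H_k$ is positive on $[0,1)$ and $a_k=0$, or it has a root $1-a_k\in(0,1)$. In the second case it is positive to the left of the root and negative to the right, as in Lemma \ref{root}.

Let $k<M$ and $a_{k+1}>0$. At $x=1-a_{k+1}$, the summation which gave (\ref{key}) now gives
$$(\theta+k)H_k(x)=\sum_{0\leq j<M-k}r_{k+j}\,h_{k+1}(j)\,x^j+R.$$
The sum is nonpositive by Lemma \ref{sign}. If $M=\infty$ then $R=0$. Otherwise $R$ is a positive multiple of $d_{k+1}(M-k)$. This is nonpositive, because $H_{k+1}(x)=0$ forces $d_{k+1}(j)<0$ for some $j<M-k$. Thus $H_k(x)\leq0$, that is $a_k\geq a_{k+1}$, and Lemma \ref{monotone} applies.
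\end{proof}

For $\theta=1$ the condition says that $\pi_1,\pi_2,\dots$ is log-concave, which covers the priors in \cite{Bruss,CZ,KA,TW}. For the Poisson prior with mean $\lambda$ we have $r_n=(\theta+n)/\lambda$, which gives the optimality of $\tau^*$ for all $\theta$, as found in \cite{D1}.

\section*{Appendix: a rule of signs}

\begin{lemma}\label{sign}
Let $(c_j)$ have pattern $(+,-)$ and $\sum_j c_j=0$, and let $(g_j)$ be positive. If $(g_j)$ is nondecreasing then $-\infty\leq\sum_j c_jg_j\leq0$, and if $(g_j)$ is nonincreasing then $\sum_j c_jg_j\geq0$. The sum is nonzero if $(g_j)$ is strictly monotone.
\end{lemma}

\begin{proof}
With $m$ as in the definition of the pattern, $\sum_j c_jg_j=\sum_j c_j(g_j-g_m)$. All terms on the right are nonpositive in the first case and nonnegative in the second. Under strict monotonicity the term with $j=0$ is nonzero.
\end{proof}

\end{document}
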